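\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\st}{\mathsf{st}}
\newcommand{\yes}{\textup{\textsc{yes}}}
\newcommand{\no}{\textup{\textsc{no}}}
\newcommand{\Dyes}{\mathcal{D}_{\mathsf y}}
\newcommand{\Dno}{\mathcal{D}_{\mathsf n}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Py}{\mathbb{P}_{\mathsf y}}
\newcommand{\Pn}{\mathbb{P}_{\mathsf n}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Lower Bound for Sublinear Metric Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric Steiner tree problem asks for the least weight of a tree connecting a given set of terminals in an $n$-point metric space. We consider algorithms that see the metric only through distance queries. Mahabadi, Tarnawski and Vakilian proved that estimating this weight within any fixed factor below $2$ takes $\Omega(n^{7/5}/\log n)$ queries.

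We give a short, self-contained proof of their theorem. The terminals of our instances are placed independently, so that the cost of searching for the important ones follows from one short argument about a single terminal. In an appendix, the same argument raises the bound to $n^{3/2}/\operatorname{polylog} n$, which matches the known upper bound up to logarithmic factors.
\end{abstract}

\section{Introduction}

The input to the \emph{metric Steiner tree} problem is a metric $w$ on a set $V$ of $n$ points, together with a set $T\subseteq V$ of \emph{terminals}. One looks for a lightest tree that contains all of $T$ and possibly other points of $V$. Its weight is denoted $\st(V,T,w)$. In the \emph{distance-oracle} model, $V$ and $T$ are given for free, each value $w(u,v)$ costs one query, and the task is to estimate $\st(V,T,w)$.

A factor $2+\eps$ needs only $\widetilde O(n)$ queries, by the spanning tree estimator of Czumaj and Sohler~\cite{CS09}. Going below $2$ is more expensive. Chen, Khanna and Tan~\cite{CKT23} showed that $\widetilde O(n^{13/7})$ queries suffice for some constant factor below $2$, and that $\widetilde\Omega(n^{6/5})$ are necessary for every such factor. The upper bound was lowered to $\widetilde O(n^{5/3})$ in~\cite{MRTV25}, and Mahabadi, Tarnawski and Vakilian~\cite{MTV26} raised the lower bound to $\Omega(n^{7/5}/\log n)$. Most recently, Mahabadi, Roghani, Tarnawski and Vakilian~\cite{MRTV26} determined the exponent, with an upper bound of $\widetilde O(n^{3/2})$ and a lower bound of $\Omega(n^{3/2-\eps})$ for every fixed $\eps>0$.

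\subsection{Our results}

We give a new proof of the main theorem of~\cite{MTV26}.

\begin{theorem}[{\cite[Theorem 1.1]{MTV26}}]\label{thm:main}
Let $\eta\in(0,1)$. There are $c_\eta>0$ and $n_\eta$ such that each $n\ge n_\eta$ admits a distribution $\mu$ on $n$-point instances, with $|T|=\Theta(n)$ and all nonzero distances in $\{n^{-3},1,2\}$, that has the following property. Under $\mu$, a deterministic algorithm with at most $c_\eta n^{7/5}/\log n$ queries has probability less than $2/3$ of returning a number $\widehat C$ with
\begin{equation}\label{eq:goal}
  \st(V,T,w)\le\widehat C\le(2-\eta)\,\st(V,T,w).
\end{equation}
Hence a randomized algorithm that achieves \eqref{eq:goal} with probability at least $2/3$ on every instance needs more than $c_\eta n^{7/5}/\log n$ queries.
\end{theorem}

The proof uses only Markov's inequality and the union bound. Appendix~\ref{sec:tight}, which is not needed for Theorem~\ref{thm:main}, reuses the main lemma to replace the loss of $n^{\eps}$ in~\cite{MRTV26} by a power of $\log n$.

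\subsection{Overview of the proof}

\paragraph{The instances.}
Half of the points are terminals, and each picks a \emph{site} independently. Terminals on one site are almost at distance $0$. Nearly all terminals land on $A\approx n^{3/5}$ \emph{heavy} sites. There are also $dA$ \emph{light} sites, for a large constant $d$, each holding about $d$ terminals. Every other point is a \emph{center}. It owns a random set of $d$ light sites and is at distance $1$ from the terminals on some of them. All other distances are $2$.

In a \no{} instance a center is close to at most two sites, and the tree costs about $2$ per light site. In a \yes{} instance each center, with probability $p\approx A/n$, follows another rule that may put it close to all $d$ of its sites. The cost then drops to about $1$ per light site.

\paragraph{The exponent.}
The two rules look alike on any two sites. So a center reveals nothing until three of its sites have been probed against it, and then it adds at most $p$ to the algorithm's advantage. With $q$ queries the algorithm finds only $s\approx q/n$ light sites. At most about $n(s/A)^3+s\log n$ centers own three of them. This is below $1/p\approx n^{2/5}$ until $s\approx n^{2/5}/\log n$.

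\paragraph{Comparison with the earlier constructions.}
Hiding rare terminals among tight clusters is the idea of~\cite[Section~7]{CKT23}. From~\cite{MTV26} we take the two rules for a center, the notion of exposure, and the plan of bounding exposure for all small sets at once. Our Lemmas~\ref{lem:two} and~\ref{lem:sparse} are versions of their Lemmas~3.3 and~6.1. Independent centers, of which a rare few are useful, appear in~\cite{MRTV26}. There the two distributions differ in hidden random weights, which our proof of Theorem~\ref{thm:main} does not need.

The new step is to place the \emph{terminals} independently. Both~\cite{MTV26} and~\cite{MRTV26} use clusters of prescribed sizes, so one terminal cannot move unless another moves too. In~\cite[Section~5]{MTV26} this leads to two switching arguments with three exclusion rules each, a stopping time, three ways for a terminal to be noticed, and a separate count of lucky queries. Here one terminal can be resampled while everything else stays fixed. The textbook argument for unordered search then applies to it, and Lemma~\ref{lem:found} replaces that entire section.

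Independence also shortens the other steps. The blocks, rows and injection between configurations give way to a product formula for the probability of a transcript, used as in Patarin's H-coefficient technique (see~\cite{CS14}). The count of witness lists becomes a binomial tail bound, and no padding is needed to reach every $n$.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:constr} set up the model and the instances. Section~\ref{sec:compare} bounds the algorithm's advantage by the number of exposed centers, and Sections~\ref{sec:found} and~\ref{sec:sparse} bound that number. Section~\ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda:=n^{-3}$. We regard a deterministic algorithm as a decision tree of depth at most $q$. Each inner node queries two distinct points and has one child for each of the answers $\lambda,1,2$, and each leaf carries an output. A \emph{transcript} is a path from the root to a leaf. The run on $w$ produces a transcript $\tau$ exactly when all answers recorded in $\tau$ agree with $w$.

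\section{The two distributions}\label{sec:constr}

Given $\eta$, fix an integer $d\ge12$ so large that
\begin{equation}\label{eq:d}
  2(d-11)>(2-\eta)(d+22+20\ln d).
\end{equation}
Split $V$ into a set $T$ of $\lfloor n/2\rfloor$ terminals and a set $C$ of \emph{centers}, and put
\[
  A:=\lceil n^{3/5}\rceil,\qquad p:=\frac{d^2A\ln d}{|C|}.
\]
Throughout, $n$ is large in terms of $d$. In particular $p\le1$ and $d^2A\le|T|$.

\paragraph{Two rules.}
Each of the following rules draws a random subset of a $d$-element set $U$.
\begin{itemize}[itemsep=1pt]
  \item Rule $\mathsf N$ returns each two-element subset with probability $1/d^2$, and otherwise $\varnothing$.
  \item Rule $\mathsf Y$ returns $U$ with probability $1/d^2$, each singleton with probability $(d-2)/d^2$, and otherwise $\varnothing$.
\end{itemize}

\paragraph{The random choices.}
Take $A$ \emph{heavy sites} and $dA$ \emph{light sites}. Sites are labels, not points of $V$. The following choices are made independently for all terminals and centers.
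\begin{enumerate}[label=(C\arabic*),itemsep=1pt]
  \item\label{it:site} A terminal $u$ picks a site $\sigma(u)$. Each light site has probability $d/|T|$, and the heavy sites share the remaining probability equally.
  \item A center $c$ picks a uniformly random set $U_c$ of $d$ light sites, and then a subset $B_c\subseteq U_c$. In the \no{} distribution $\Dno$ it draws $B_c$ by rule $\mathsf N$. In the \yes{} distribution $\Dyes$ it uses $\mathsf Y$ with probability $p$ and $\mathsf N$ otherwise.
\end{enumerate}
We write $\Pn$ and $\Py$ for probabilities under $\Dno$ and $\Dyes$, and set $\mu:=\frac12\Dno+\frac12\Dyes$.

\paragraph{The metric.}
Two terminals on the same site are at distance $\lambda$. A terminal $u$ and a center $c$ are at distance $1$ if $\sigma(u)\in B_c$. All other pairs of distinct points are at distance $2$.

This is a metric. A path of two steps that is shorter than $2$ has a step between two terminals on one site, and two such terminals are equally far from every third point.

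\subsection{The optimal costs}

\begin{lemma}\label{lem:cost}
We have
\[
  \Pn\bigl[\st\ge2(d-11)A\bigr]\ge\tfrac9{10}
  \qquad\text{and}\qquad
  \Py\bigl[\st\le(d+22+20\ln d)A\bigr]\ge\tfrac9{10}.
\]
\end{lemma}

\begin{proof}
\emph{The \no{} case.} Suppose that $\kappa$ sites are occupied, and consider a Steiner tree with $x$ centers. Identify terminals on the same site and take a spanning tree of the resulting connected graph. It has $\kappa+x-1$ edges of weight $1$ or $2$. At most $2x$ of them have weight $1$, because $|B_c|\le2$ for all $c$. Hence $\st\ge2(\kappa+x-1)-2x=2\kappa-2$. The expected number of empty light sites is at most $dAe^{-d}\le A$. By Markov's inequality, $\kappa\ge(d-10)A$ with probability at least $9/10$.

\emph{The \yes{} case.} Call $c$ a \emph{hub} if $B_c=U_c$. Let $h$ be the number of hubs, and $f$ the number of light sites that belong to no hub's set $U_c$. Connect the terminals within each site, at total cost at most $n\lambda\le1$. Attach every occupied site that belongs to some hub to one such hub, at total cost at most $dA$. The terminals and hubs now form at most $h+f+A$ components, which we join by edges of weight at most $2$. Hence $\st\le(d+2)A+2(h+f)$.

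A center is a hub with probability $p/d^2$, so $\Ex h=A\ln d$. It is a hub containing a given light site with probability $p/(d^2A)=(\ln d)/|C|$, so $\Ex f\le dAe^{-\ln d}=A$. By Markov's inequality, $h+f\le10(1+\ln d)A$ with probability at least $9/10$.
\end{proof}

\subsection{Two sites do not separate the rules}

\begin{lemma}\label{lem:two}
If $Q\subseteq U$ and $|Q|\le2$, then $B\cap Q$ has the same law whether $B$ is drawn by $\mathsf N$ or by $\mathsf Y$.
\end{lemma}

\begin{proof}
Both rules give $\Prob[x\in B]=(d-1)/d^2$ and $\Prob[x,y\in B]=1/d^2$ for distinct $x,y\in U$. These numbers determine the law of $B\cap Q$.
\end{proof}

\section{Comparing the transcripts}\label{sec:compare}

From now on, fix a deterministic algorithm with at most $q$ queries.

\begin{definition}
For a center $c$, let $Q_c$ be the set of sites $x\in U_c$ such that the run queries $\{u,c\}$ for some terminal $u$ on $x$. The center is \emph{exposed} if $|Q_c|\ge3$.
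\end{definition}

\begin{lemma}\label{lem:compare}
For every set $\mathcal E$ of transcripts and every integer $z\ge0$,
\[
  \Pn[\mathcal E]-\Py[\mathcal E]\le pz+\Pn[\text{more than $z$ centers are exposed}].
\]
\end{lemma}

\begin{proof}
Condition on $\sigma$ and on the sets $U_c$, which have the same law in both distributions. Only the independent sets $B_c$ remain random, and a transcript now determines the sets $Q_c$. A query $\{u,c\}$ with $\sigma(u)\in U_c$ asks whether $\sigma(u)\in B_c$, and the answers to all other queries are already fixed. So if a transcript $\tau$ is possible under $\Dno$, then in both distributions
\begin{equation}\label{eq:product}
  \Prob[\tau]=\prod_{c\in C}\Prob[B_c\cap Q_c=X_c],
\end{equation}
where $X_c$ consists of the sites of $Q_c$ for which $\tau$ records the answer $1$ at $c$.

By Lemma~\ref{lem:two}, an unexposed center has the same factor in both distributions. For an exposed center the \yes{} factor is at least $1-p$ times the \no{} factor, since rule $\mathsf N$ is used with probability $1-p$. Thus $\Py[\tau]\ge(1-pz)\Pn[\tau]$ whenever $\tau$ exposes at most $z$ centers. Sum over all such $\tau\in\mathcal E$ and average over the conditioning.
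\end{proof}

\section{Few queries find few light sites}\label{sec:found}

For a terminal $v$ put $U_v:=\{\sigma(v)\}$, so that $U_v$ is defined for every point $v$.

\begin{definition}
A query $\{u,v\}$ \emph{hits} the terminal $u$ if $\sigma(u)\in U_v$. Let $W$ be the set of light sites that hold a terminal hit during the run.
\end{definition}

A query that involves $u$ without hitting it is answered $2$. Note also that $Q_c\subseteq U_c\cap W$ for every center $c$.

\begin{lemma}\label{lem:found}
Fix any $d$-element sets $U_c$ of light sites and any $B_c\subseteq U_c$, and draw $\sigma$ as in \ref{it:site}. Then $\Ex|W|\le4d^2q/|T|$.
\end{lemma}

\begin{proof}
Fix a terminal $u$ and condition on the sites of all other terminals. Consider the \emph{dummy run}, in which queries involving $u$ are answered $2$ and all others are answered truthfully. It does not depend on $\sigma(u)$. Let $\{u,v_1\},\dots,\{u,v_r\}$ be its queries involving $u$, in order, and put $m:=\min(r,A)$. The real run follows the dummy run until it makes a query that hits $u$. We draw two conclusions.

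First, $u$ can be hit only if $\sigma(u)\in U_{v_1}\cup\dots\cup U_{v_r}$. This union contains at most $\min(dr,dA)=dm$ light sites, so
\[
  \Prob[\text{$u$ is on a light site and is hit}]\le\frac{d^2m}{|T|}.
\]

Second, each $U_{v_i}$ is one heavy site or at most $d$ light sites. Since $d^2/|T|\le1/A$, it contains $\sigma(u)$ with probability at most $1/A$. So for $j\le m$ the real run reaches the query $\{u,v_j\}$ with probability at least $1-(j-1)/A$. The number $\deg(u)$ of real queries involving $u$ therefore satisfies
\[
  \Ex\deg(u)\ge\sum_{j=1}^m\Bigl(1-\frac{j-1}A\Bigr)\ge\frac m2 .
\]

Together, $\Prob[\text{$u$ is on a light site and is hit}]\le(2d^2/|T|)\,\Ex\deg(u)$, and this remains true when the conditioning is removed. Sum over $u$ and use $\sum_u\deg(u)\le2q$.
\end{proof}

\section{Few centers own three found sites}\label{sec:sparse}

Put
\[
  z:=\Bigl\lfloor\frac1{30p}\Bigr\rfloor,\qquad s:=\Bigl\lfloor\frac z{2\log_2n}\Bigr\rfloor=\Theta_\eta\Bigl(\frac{n^{2/5}}{\log n}\Bigr).
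\]
Since $s\le z\le n^{2/5}$ and $A^3\ge n^{9/5}$, we have $ns^3\le zA^3$.

\begin{lemma}\label{lem:sparse}
With probability at least $1-1/n$, every set $Q$ of at most $s$ light sites satisfies $|U_c\cap Q|\ge3$ for fewer than $z$ centers $c$.
\end{lemma}

\begin{proof}
It is enough to treat $|Q|=s$. Three given light sites lie in $U_c$ with probability at most $A^{-3}$, so $\Prob[|U_c\cap Q|\ge3]\le s^3/(6A^3)$. The sets $U_c$ are independent. Hence this happens for $z$ or more centers with probability at most
\[
  \binom nz\Bigl(\frac{s^3}{6A^3}\Bigr)^z\le\Bigl(\frac{e\,ns^3}{6zA^3}\Bigr)^z\le2^{-z}\le n^{-2s}.
\]
Take a union bound over the at most $n^s$ sets $Q$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\le s|T|/(120d^2)$. This bound is $\Theta_\eta(n^{7/5}/\log n)$. By Lemma~\ref{lem:found} and Markov's inequality, $\Pn[|W|>s]\le1/30$. An exposed center has $|U_c\cap W|\ge3$, so by Lemma~\ref{lem:sparse} more than $z$ centers are exposed with probability at most $1/30+1/n$. As $pz\le1/30$, Lemma~\ref{lem:compare} gives
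\begin{equation}\label{eq:close}
  \Pn[\mathcal E]-\Py[\mathcal E]\le\tfrac1{10}\qquad\text{for every set $\mathcal E$ of transcripts.}
\end{equation}

Let $\mathcal E$ be the set of transcripts whose output is at least $2(d-11)A$. Suppose that the relevant bound of Lemma~\ref{lem:cost} holds and that the output satisfies \eqref{eq:goal}. Then the transcript lies in $\mathcal E$ for a \no{} instance and, by \eqref{eq:d}, outside $\mathcal E$ for a \yes{} instance. So the algorithm succeeds under $\mu$ with probability at most
\[
  \tfrac12\bigl(\Pn[\mathcal E]+\tfrac1{10}\bigr)+\tfrac12\bigl(1-\Py[\mathcal E]+\tfrac1{10}\bigr)\le\tfrac{13}{20}<\tfrac23 .
\]
Finally, suppose that a randomized algorithm with $q$ queries succeeds with probability at least $2/3$ on every instance. Some fixing of its coins then succeeds with probability at least $2/3$ under $\mu$, which we have just excluded.
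\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not been checked by a human referee or a proof assistant.

\appendix
\section{The exponent $3/2$ up to logarithmic factors}\label{sec:tight}

Lemma~\ref{lem:found} allows any sets $U_c$ and $B_c$, and any $A$ with $d^2A\le|T|$. Combining it with the hidden weights of~\cite{MRTV26} gives a stronger bound.

\begin{theorem}\label{thm:tight}
Theorem~\ref{thm:main} holds with $c_\eta n^{3/2}/(\log n)^{2d}$ in place of $c_\eta n^{7/5}/\log n$, where $d=d(\eta)$ is the constant in \eqref{eq:d}.
\end{theorem}

\subsection{Weights with equal moments}

Put $\alpha:=\lceil\log_2n\rceil$ and $\Lambda:=14d\alpha^2$. Matching moments is a standard way to hide the size of a support~\cite{RRSS09}. The use of squares as interpolation nodes follows~\cite{Spa08}.

\begin{lemma}\label{lem:weights}
There are distributions $\nu_{\mathsf y}$ on $[1,\Lambda]$ and $\nu_{\mathsf n}$ on $[0,\Lambda]$ with the same first $\alpha$ moments, such that a sample from $\nu_{\mathsf n}$ is nonzero with probability at most $1/(2d)$.
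\end{lemma}

\begin{proof}
Let $t_0:=1$ and $t_j:=14dj^2$ for $1\le j\le\alpha$. By Lagrange interpolation, every polynomial $g$ of degree at most $\alpha$ satisfies $g(0)=\sum_j\ell_jg(t_j)$, where $\ell_j:=\prod_{i\ne j}t_i/(t_i-t_j)$. Here $\ell_0>0$, and for $j\ge1$
\[
  |\ell_j|=\frac1{t_j-1}\prod_{\substack{1\le i\le\alpha\\ i\ne j}}\frac{i^2}{|i^2-j^2|}
  =\frac1{t_j-1}\cdot\frac{2(\alpha!)^2}{(\alpha-j)!\,(\alpha+j)!}\le\frac4{t_j}.
\]
Thus $\sum_{j\ge1}|\ell_j|\le1/(2d)$. Rewrite the identity as
\[
  \sum_{\ell_j>0}\ell_jg(t_j)=g(0)+\sum_{\ell_j<0}|\ell_j|\,g(t_j).
\]
Each side integrates $g$ against a positive measure. Taking $g=1$ shows that the two measures have the same total mass, which is at least $1$. Normalize the left one to get $\nu_{\mathsf y}$ and the right one to get $\nu_{\mathsf n}$.
\end{proof}

\subsection{The instances and their analysis}

By Bertrand's postulate, choose a prime $A\in[\sqrt n/4,\sqrt n/2]$. Take $A^2$ centers, indexed by $\mathbb F_A^2$, and let the other points be terminals. The light sites are $[d]\times\mathbb F_A$, and
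\[
  U_{(a,b)}:=\{(i,a+ib):i\in[d]\}.
\]
Each light site lies in exactly $A$ of these sets, and two distinct sites share at most one. The $A$ heavy sites, the choice \ref{it:site} and the definition of the metric are as before.

Give each light site $x$ an independent weight $\xi_x$, drawn from $\nu_{\mathsf y}$ in $\Dyes$ and from $\nu_{\mathsf n}$ in $\Dno$. \emph{Flag} each center independently with probability $p:=d\Lambda^d(\ln d)/A$. Given the weights and flags, the centers act independently. A flagged center $c$ is \emph{active} with probability $\prod_{x\in U_c}(\xi_x/\Lambda)$, and no other center is active. For an active center, $B_c=U_c$ with probability $1/d$ and $B_c=\varnothing$ otherwise. For any other center, $B_c$ is a uniformly random singleton in $U_c$. In both cases each $x\in U_c$ lies in $B_c$ with probability $1/d$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
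Let $s:=\lfloor1/(2p)\rfloor$ and $q\le s|T|/(120d^2)$. This bound is $\Theta_\eta(n^{3/2}/(\log n)^{2d})$. We verify Lemma~\ref{lem:cost} and \eqref{eq:close}. The last paragraph of Section~\ref{sec:proof} then finishes the proof.

\emph{The costs.} In a \no{} instance let $S$ be the set of light sites of nonzero weight. Every $B_c$ with more than one element lies in $S$. Repeat the proof of Lemma~\ref{lem:cost}, also identifying all terminals on $S$ with each other. This gives $\st\ge2(dA-y)-2$, where $y$ counts the light sites that are empty or in $S$. As $\Ex y\le dAe^{-d}+A/2\le A$, the same bound follows.

In a \yes{} instance, given the weights, the centers are hubs independently, each with probability at least $(\ln d)/A$. Discard hubs at random to make this probability exactly $(\ln d)/A$. For the remaining hubs, $\Ex h=A\ln d$ and $\Ex f\le A$ as before.

\emph{The transcripts.} Now call $c$ \emph{exposed} if $|Q_c|\ge2$. Call the run \emph{bad} if some light site lies in $U_c$ for more than $\alpha$ flagged exposed centers $c$. Condition on $\sigma$ and the flags, and let $\tau$ be a transcript that is possible under $\Dno$ and not bad. Given the weights, its probability is the product \eqref{eq:product}. The factor of $c$ depends on the weights only if $c$ is flagged and exposed, and then it is affine in $\prod_{x\in U_c}\xi_x$. So the product has degree at most $\alpha$ in each weight. By Lemma~\ref{lem:weights} it has the same expectation in both distributions. Hence $\Pn[\mathcal E]-\Py[\mathcal E]\le\Pn[\text{bad}]$ for every $\mathcal E$.

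\emph{Bad runs are rare.} Condition instead on $\sigma$ and the weights. Fix a light site $x$ and list the centers $c$ with $x\in U_c$ in the order in which they become exposed. Before $c$ is exposed, the answers have tested at most one site for membership in $B_c$, and the result of that test is independent of the flag of $c$. So, given the earlier answers and the flags of the centers exposed earlier, a newly exposed center is flagged with probability $p$. More than $\alpha$ of the first $s$ listed centers are therefore flagged with probability at most $\binom s{\alpha+1}p^{\alpha+1}\le2^{-\alpha}\le1/n$.

Each listed center owns a site of $W$ other than $x$, and no two of them own the same such site. So the list has at most $|W|$ entries. By Lemma~\ref{lem:found} and a union bound over $x$,
\[
  \Pn[\text{bad}]\le\Pn[|W|>s]+\frac{dA}n\le\frac1{30}+\frac{dA}n\le\frac1{10}.\qedhere
\]
\end{proof}

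\end{document}
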